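# A first-order proof of the stability of the Sasa–Satsuma breather

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main results of Alejo, Fanelli and Muñoz on $U(1)$ breathers: the orbital stability of the Sasa–Satsuma breather, and the variational characterization of the Sasa–Satsuma, Satsuma–Yajima, Kuznetsov–Ma and Peregrine breathers. The Sasa–Satsuma breather solves a nonlocal first-order equation $W(u)=0$. The norm $\|W(u)\|_{L^2}$ is conserved, and by Gronwall's inequality it controls the distance to the breather's orbit. This gives stability in $H^k$ for every integer $k\ge1$, with no spectral theory. The variational characterizations follow by comparing exponents at $x=-\infty$.

## 1. Introduction

### 1.1 Results

The Sasa–Satsuma equation for $u:\mathbb R^2\to\mathbb C$ is
$$u_t+u_{xxx}+6|u|^2u_x+3(|u|^2)_xu=0. \tag{1}$$
Fix $\alpha,\beta>0$ and put
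$$\kappa=\beta+i\alpha,\qquad \eta=\frac{\alpha}{\alpha+i\beta},\qquad \gamma=3\alpha^2-\beta^2,\qquad \delta=\alpha^2-3\beta^2 .$$
The Sasa–Satsuma breather with shifts $x_1,x_2\in\mathbb R$ is
$$B_{SS}(t,x;x_1,x_2)=\beta Q\big(\beta(x+\gamma t+x_2)\big)e^{i\alpha(x+\delta t+x_1)},\qquad Q(y)=\frac{2(e^y+\eta e^{-y})}{e^{2y}+2+|\eta|^2e^{-2y}} .$$

**Theorem A (stability).** *Let $\alpha,\beta>0$ and let $k\ge1$ be an integer. There are $\varepsilon_0,K>0$ with the following property. Suppose that $\|u_0-B_{SS}(0,\cdot\,;x_1^0,x_2^0)\|_{H^k}<\varepsilon\le\varepsilon_0$, and let $u$ solve (1) with $u(0)=u_0$. Then there are smooth functions $x_1,x_2:\mathbb R\to\mathbb R$ such that, for all $t\in\mathbb R$,*
$$\|u(t)-B_{SS}(t,\cdot\,;x_1(t),x_2(t))\|_{H^k}+|x_1'(t)|+|x_2'(t)|\le K\varepsilon .$$

The case $k=2$ is Theorem 2.3 of [AFM], in its precise form, Theorem 6.7.

The second result also concerns three solutions of
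$$iu_t+u_{xx}+|u|^2u=0. \tag{2}$$
For distinct $c_1,c_2>0$ put $c_\pm=c_2\pm c_1$, and for $\beta>0$ put $\Omega=\beta\sqrt{\beta^2+2}$. The Satsuma–Yajima, Kuznetsov–Ma and Peregrine breathers are
$$B_{SY}=\frac{2\sqrt2\,c_+c_-\big(c_1e^{ic_1^2t}\cosh c_2x+c_2e^{ic_2^2t}\cosh c_1x\big)}{c_-^2\cosh c_+x+c_+^2\cosh c_-x+4c_1c_2\cos (c_+c_-t)},$$
$$B_{KM}=e^{it}\Big(1-\sqrt2\beta\,\frac{\beta^2\cos\Omega t+i\Omega\sin\Omega t}{\Omega\cosh\beta x-\sqrt2\beta\cos\Omega t}\Big),\qquad B_P=e^{it}\Big(1-\frac{4(1+2it)}{1+4t^2+2x^2}\Big).$$

For (1), define
$$M=\int|u|^2,\qquad E=\int|u_x|^2-2|u|^4,\qquad F=\int|u_{xx}|^2-8|u|^2|u_x|^2-3\big((|u|^2)_x\big)^2+8|u|^6 .$$
For (2), with background $be^{it}$ and $b\in\{0,1\}$, define
$$M=\int(|u|^2-b),\qquad E=\int|u_x|^2-\tfrac12(|u|^2-b)^2,$$
$$F=\int|u_{xx}|^2-3(|u|^2-b)|u_x|^2-\tfrac12\big((|u|^2)_x\big)^2+\tfrac12(|u|^2-b)^3 .$$
Let $\mathcal H=F+mE+nM$ with the following constants. The term $nM$ is omitted when $n=0$.

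| breather | equation | $m$ | $n$ |
|---|---|---|---|
| $B_{SS}$ | (1) | $2(\beta^2-\alpha^2)$ | $(\alpha^2+\beta^2)^2$ |
| $B_{SY}$ | (2), $b=0$ | $c_1^2+c_2^2$ | $c_1^2c_2^2$ |
| $B_{KM}$ | (2), $b=1$ | $\beta^2$ | $0$ |
| $B_P$ | (2), $b=1$ | $0$ | $0$ |

Write $\langle f,g\rangle=\operatorname{Re}\int f\bar g$. Integration by parts gives $\mathcal H'[u]z=2\langle G[u],z\rangle$, where for (1)
$$G[u]=u_{xxxx}+8u_x^2\bar u+14|u|^2u_{xx}+6u^2\bar u_{xx}+12|u_x|^2u+24|u|^4u-m(u_{xx}+4|u|^2u)+nu,$$
and for (2)
$$\begin{aligned}G[u]={}&u_{xxxx}+3u_x^2\bar u+(4|u|^2-3b)u_{xx}+u^2\bar u_{xx}+2|u_x|^2u+\tfrac32(|u|^2-b)^2u\\&-m\big(u_{xx}+(|u|^2-b)u\big)+nu .\end{aligned}$$

**Theorem B (variational characterization).** *Each of the four breathers $B$ satisfies $G[B]=0$. Hence $B(t)$ is a critical point of the conserved functional $\mathcal H$ on $B(t)+H^2$.*

This is Theorems 2.1 and 2.2 of [AFM]. Their Theorem 2.2 prints the opposite sign of $m$ for $B_{SS}$; the sign above is the one that gives their equation (2.1). We do not revisit their two further results on the Hessians at $B_P$ and $B_{KM}$, whose proofs are already short.

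### 1.2 Previous work

Pelinovsky and Yang [PY] studied the linear stability of $B_{SS}$ in the limit $\eta\to1$.

Alejo, Fanelli and Muñoz [AFM] prove Theorem B by substituting the explicit formulas, which takes three appendices. For stability they follow [AM] and study the Hessian of $\mathcal H$, a $2\times2$ system of fourth order. They need its essential spectrum, its kernel, a Wronskian count of its negative eigenvalues and a coercivity estimate, followed by a bootstrap. The remark at the end of Section 3 points out a difficulty with the kernel.

The only other approach to nonlinear stability that I know is due to Ling and Su [LS]. They treat all multi-solitons of a coupled mKdV system, which is (1) written for $\sqrt2(\operatorname{Re}u,\operatorname{Im}u)$. They analyse the Hessian using Darboux transformations and squared eigenfunctions. For $B_{SS}$, their Theorem 1 gives $H^2$ stability relative to a four-parameter family of solutions, which strictly contains the two-parameter orbit in Theorem A.

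### 1.3 What is new

1. Theorem A is proved from one first-order equation and Gronwall's inequality. The proof uses no Hessian, eigenvalue count, Darboux transformation or bootstrap. It does not use Theorem B or the functionals $E$ and $F$.
2. The same argument covers every $H^k$, including the energy space $H^1$. To my knowledge the cases $k\ne2$ are new.
3. Theorem B is proved by evaluating only the linear part of $G$.

Several ingredients are borrowed. The operator $L_u$ below is the Lax operator of the constrained CKP hierarchy [Lo, LTHC], and Lemma 1 is the corresponding Lax equation. Conserved quantities obtained by applying a Lax operator to the solution itself appear, for example, in [GL]. Squaring a first-order equation to obtain an energy is Bogomolny's idea [Bo]. Lemma 4 is due to Lax [Lax]. Both lemmas are proved here.

### 1.4 Facts used without proof

We use three classical facts, which [AFM] also takes as known.

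**(I)** The four breathers solve their equations [SS, SY, Ku, Ma, Pe].

**(II)** Equation (1) is globally well posed in $H^k$ for $k\ge1$, with continuous solution map $H^k\to C([-T,T];H^k)$ for every $T$ [La]. In particular, data in $H^\infty=\bigcap_kH^k$ give solutions in $C^\infty(\mathbb R;H^\infty)$.

**(III)** (Needed only for Theorem B.) The densities of $M,E,F$ are conserved densities of (1) [KPS, GKN], and of (2) when $b=0$ [ZS].

If $e,f$ are the densities of $E,F$ for $b=0$, then those for $b=1$ are
$$e+|u|^2-\tfrac12\qquad\text{and}\qquad f+3e+\tfrac32|u|^2-\tfrac12 .$$
So they are conserved densities too, and on $e^{it}+H^\infty$ their fluxes have equal limits at $\pm\infty$. In all four cases $\mathcal H$ is a continuous polynomial on $B(t)+H^2$. Its conservation therefore extends to $H^2$ perturbations by well-posedness (see [Mu] for $b=1$).

## 2. Proof of Theorem A

Write $\|\cdot\|$ for the $L^2$ norm. Constants $C$, and those implicit in $O(\cdot)$, depend only on $\alpha,\beta,k$. Let
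$$\phi=B_{SS}(0,\cdot\,;0,0),\qquad \mathcal O=\{e^{i\theta}\phi(\cdot+y):\theta,y\in\mathbb R\}.$$
For $u\in H^1$ define
$$L_uf=f_x+u\int_{-\infty}^x\bar uf+\bar u\int_{-\infty}^xuf,\qquad W(u)=L_uu-\kappa u .$$
Equivalently,
$$W(u)=u_x-a_uu+\sigma_u\bar u,\qquad a_u=\kappa-\int_{-\infty}^x|u|^2,\qquad\sigma_u=\int_{-\infty}^xu^2 .$$
The map $W$ commutes with translations and phase rotations.

For every integer $j\ge0$,
$$\Big\|f\int_{-\infty}^xgh\Big\|_{H^j}\le C_j\|f\|_{H^j}\|g\|_{H^j}\|h\|_{H^j}.$$
This is Cauchy–Schwarz for $j=0$, and follows for $j\ge1$ by differentiating, since $H^j$ is then an algebra. Hence, if $\|u\|_{H^j},\|v\|_{H^j}\le R$,
$$\|L_uf-f_x\|_{H^j}\le C_{j,R}\|f\|_{H^j}, \tag{3}$$
$$\|W(u)-W(v)-(u-v)_x\|_{H^j}\le C_{j,R}\|u-v\|_{H^j}. \tag{4}$$

### 2.1 The norm of $W(u)$ is conserved

**Lemma 1.** *If $u\in C^\infty(\mathbb R;H^\infty)$ solves (1), then $\|u\|$ and all the norms $\|L_u^jW(u)\|$, $j\ge0$, are independent of $t$.*

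*Proof.* Put $\rho=|u|^2$ and
$$\mathcal D=\partial_t+\partial_x^3+6\rho\,\partial_x+3\rho_x .$$
Let $\mathcal S$ be the complex vector space of solutions $f\in C^\infty(\mathbb R;H^\infty)$ of $\mathcal Df=0$. It is closed under conjugation, and (1) says that $u\in\mathcal S$. For $f,g\in\mathcal S$,
$$(fg)_t+\big(f_{xx}g-f_xg_x+fg_{xx}+6\rho fg\big)_x=0. \tag{5}$$
Taking $g=\bar f$ shows that each element of $\mathcal S$ has constant $L^2$ norm. It therefore suffices to prove that $L_u\mathcal S\subset\mathcal S$.

Let $f,g,h\in\mathcal S$ and $I=\int_{-\infty}^xfg$. By (5), $I_t+I_{xxx}+6\rho I_x=3f_xg_x$. Since $\mathcal Dh=0$, the product rule gives
$$\mathcal D(hI)=3hg_xf_x+3(h_xgf)_x .$$
Add the cases $(h,g)=(u,\bar u)$ and $(h,g)=(\bar u,u)$:
$$\mathcal D(L_uf-f_x)=3\rho_xf_x+3(\rho_xf)_x=6\rho_xf_x+3\rho_{xx}f .$$
Differentiating $\mathcal Df=0$ gives $\mathcal D(f_x)=-6\rho_xf_x-3\rho_{xx}f$. Thus $\mathcal D(L_uf)=0$. ∎

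### 2.2 $W$ vanishes on the breather

Since $a_u'=-|u|^2$ and $\sigma_u'=u^2$, every $u\in H^1$ satisfies
$$(u^2-2a_u\sigma_u)'=2uW(u),\qquad\big(|u|^2+|a_u|^2+|\sigma_u|^2\big)'=2\operatorname{Re}\big(\bar uW(u)\big). \tag{6}$$

**Lemma 2.** *Every $\psi\in\mathcal O$ satisfies $W(\psi)=0$ and $\|\psi\|^2=2\beta$. Both $\psi$ and $\sigma_\psi$ decay exponentially at $\pm\infty$.*

*Proof.* It suffices to treat $\psi=\phi$. With $s=e^{2\beta x}$ and $\Delta=s^2+2s+|\eta|^2$, we have
$$\phi=\frac{2\beta e^{\kappa x}(s+\eta)}{\Delta}.$$
Note that $\operatorname{Re}\eta=|\eta|^2$ and $\bar\kappa\eta=-i\alpha$. The function $\Delta'/(2\Delta)=2\beta s(s+1)/\Delta$ has limits $0$ at $-\infty$ and $2\beta$ at $+\infty$. Its derivative is
$$\frac{4\beta^2s\,(s^2+2|\eta|^2s+|\eta|^2)}{\Delta^2}=|\phi|^2 .$$
Hence $\|\phi\|^2=2\beta$ and
$$a_\phi=\kappa-\frac{\Delta'}{2\Delta}=-\frac{\bar\kappa(s+\eta)^2}{\Delta}.$$

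The function $\sigma=-2\beta^2e^{2\kappa x}/(\bar\kappa\Delta)$ decays exponentially at both ends. The first expression for $a_\phi$ gives $\sigma'=2a_\phi\sigma$, and the second gives $2a_\phi\sigma=\phi^2$. So $\sigma=\sigma_\phi$ and $\phi^2-2a_\phi\sigma_\phi=0$. Since $\phi$ has no zeros, (6) gives $W(\phi)=0$. ∎

### 2.3 $W$ controls the distance to the orbit

**Lemma 3.** *If $u\in H^1$ and $\beta<\|u\|^2\le3\beta$, there is $\psi\in\mathcal O$ with $\|u-\psi\|\le C\|W(u)\|$.*

*Proof.* Let $d=\|W(u)\|$. After a translation and a phase rotation we may assume that
$$\int_{-\infty}^0|u|^2=\beta,\qquad u(0)\ge0 .$$
Fix $\psi\in\mathcal O$ with the same normalization; it does not depend on $u$. Then $a_u(0)=a_\psi(0)=i\alpha$.

*Step 1: the values at $x=0$.* As $x\to-\infty$, $(u,a_u,\sigma_u)\to(0,\kappa,0)$. Integrating (6) over $(-\infty,0]$ gives
$$u(0)^2=2i\alpha\,\sigma_u(0)+O(d),\qquad u(0)^2+\alpha^2+|\sigma_u(0)|^2=|\kappa|^2+O(d).$$
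The first relation implies $u(0)^2=2\alpha|\sigma_u(0)|+O(d)$. The second then becomes $(\alpha+|\sigma_u(0)|)^2=|\kappa|^2+O(d)$, so $|\sigma_u(0)|=|\kappa|-\alpha+O(d)$.

Put $A=\sqrt{2\alpha(|\kappa|-\alpha)}>0$. We obtain $u(0)^2=A^2+O(d)$, and therefore
$$u(0)=A+O(d),\qquad \sigma_u(0)=\frac{A^2}{2i\alpha}+O(d).$$
The same computation applies to $\psi$ with $d=0$. Thus
$$|u(0)-\psi(0)|+|\sigma_u(0)-\sigma_\psi(0)|\le Cd. \tag{7}$$

*Step 2: Gronwall's inequality.* The difference $z=u-\psi$ satisfies
$$z'=a_\psi z-\sigma_\psi\bar z+g,\qquad g=W(u)+(a_u-a_\psi)u-(\sigma_u-\sigma_\psi)\bar u .$$
For $x\ge0$ put $Z(x)=\int_0^x|z|^2$. By (7) and Cauchy–Schwarz,
$$|a_u-a_\psi|+|\sigma_u-\sigma_\psi|\le C(d+Z^{1/2}),$$
and so
$$\int_0^x|g|^2\le Cd^2+C\int_0^x|u|^2Z. \tag{8}$$
By Lemma 2, $\operatorname{Re}a_\psi=-\beta+\int_x^\infty|\psi|^2$. Hence, almost everywhere,
$$|z|'\le(-\beta+r)|z|+|g|,\qquad r(x)=\int_x^\infty|\psi|^2+|\sigma_\psi(x)| .$$
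Lemma 2 also gives $r\in L^1(0,\infty)$. Integrating the differential inequality,
$$|z(x)|\le Ce^{-\beta x}|z(0)|+C\int_0^xe^{-\beta(x-y)}|g(y)|\,dy .$$
Young's convolution inequality on $[0,x]$, together with (7) and (8), yields
$$Z(x)\le Cd^2+C\int_0^x|u|^2Z .$$
Since $\int|u|^2\le3\beta$, Gronwall's inequality gives $Z(\infty)\le Cd^2$.

For $x\le0$ we use $\operatorname{Re}a_\psi=\beta-\int_{-\infty}^x|\psi|^2$ instead. This gives
$$-|z|'\le(-\beta+\tilde r)|z|+|g|,\qquad\tilde r=\int_{-\infty}^x|\psi|^2+|\sigma_\psi|\in L^1(-\infty,0).$$
The same argument in the variable $-x$ shows that $\int_{-\infty}^0|z|^2\le Cd^2$. ∎

### 2.4 Orbital stability

We first prove that
$$\sup_{t\in\mathbb R}\operatorname{dist}_{H^k}(u(t),\mathcal O)\le C\varepsilon. \tag{9}$$
By (II) and density we may assume $u_0\in H^\infty$. Choose $\varepsilon_0\le1$ small enough to ensure $\beta<\|u_0\|^2\le3\beta$. Lemma 2 and (4) give $\|W(u_0)\|_{H^{k-1}}\le C\varepsilon$. By (3) at time $0$ and Lemma 1,
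$$\|L_u^jW(u)\|\le C\varepsilon\qquad\text{for }0\le j\le k-1\text{ and all }t. \tag{10}$$

Fix $t$ and write $u=u(t)$. Lemma 3 gives $\psi\in\mathcal O$ with $\|u-\psi\|\le C\varepsilon$.

Suppose that $\|u-\psi\|_{H^j}\le C\varepsilon$ for some $0\le j\le k-1$. Then $\|u\|_{H^j}\le C$, so (3) gives
$$\|f\|_{H^{l+1}}\le C\big(\|L_uf\|_{H^l}+\|f\|_{H^l}\big)\qquad(0\le l\le j).$$
Iterating this inequality and using (10),
$$\|W(u)\|_{H^j}\le C\sum_{l=0}^{j}\|L_u^lW(u)\|\le C\varepsilon .$$
Now (4) with $v=\psi$ gives $\|u-\psi\|_{H^{j+1}}\le C\varepsilon$. Induction on $j$ proves (9).

### 2.5 The shifts

It remains to choose shifts that vary slowly. For $p=(p_1,p_2)\in\mathbb R^2$ let $\tau_pf=e^{i\alpha(p_1-p_2)}f(\cdot+p_2)$. Then $B_{SS}(t,\cdot\,;p)=\tau_{p+t\nu}\phi$, where $\nu=(\delta,\gamma)$.

Let $\Lambda=\frac{2\pi}\alpha\mathbb Z\times\{0\}$ and $|p|_*=\min\{1,\operatorname{dist}(p,\Lambda)\}$. We have
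$$C^{-1}|p-q|_*\le\|\tau_p\phi-\tau_q\phi\|_{H^{-2}}\le\|\tau_p\phi-\tau_q\phi\|_{H^k}\le C|p-q|_* . \tag{11}$$
Indeed, by invariance we may take $q=0$, and the upper bound is clear. The lower bound holds near $\Lambda$ because $i\phi$ and $\phi'$ are linearly independent over $\mathbb R$. It holds elsewhere because $\|\tau_p\phi-\phi\|_{H^{-2}}$ is continuous, $\Lambda$-periodic and positive off $\Lambda$, and tends to $\sqrt2\|\phi\|_{H^{-2}}$ as $|p_2|\to\infty$.

The function $v(t)=\tau_{-t\nu}u(t)$ solves $v_t=N(v)$, where
$$N(v)=i\alpha(\gamma-\delta)v-\gamma v_x-v_{xxx}-6|v|^2v_x-3(|v|^2)_xv .$$
The map $N:H^1\to H^{-2}$ is Lipschitz on bounded sets, and it vanishes on $\mathcal O$ by (I). So (9) gives $\|v_t\|_{H^{-2}}\le C\varepsilon$.

For each $t$, use (9) to choose $q(t)$ with $\|v(t)-\tau_{q(t)}\phi\|_{H^k}\le C\varepsilon$. By (11),
$$|q(t)-q(t')|_*\le C\varepsilon\qquad\text{whenever }|t-t'|\le1 .$$
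If $\varepsilon_0$ is small, we can therefore add elements of $\Lambda$ to the values $q(l)$, $l\in\mathbb Z$, so that $|q(l+1)-q(l)|\le C\varepsilon$.

Fix a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Set
$$p(t)=q(l)+\chi(t-l)\big(q(l+1)-q(l)\big)\qquad(l\le t\le l+1).$$
Then $p$ is smooth, $|p'|\le C\varepsilon$, and $|p(t)-q(t)|_*\le C\varepsilon$. By (11),
$$\|u(t)-B_{SS}(t,\cdot\,;p(t))\|_{H^k}=\|v(t)-\tau_{p(t)}\phi\|_{H^k}\le C\varepsilon .$$
Taking $(x_1,x_2)=p$ proves Theorem A. ∎

## 3. Proof of Theorem B

Write (1) or (2) as $u_t=X[u]$. Let $X'[u]^*$ be the formal adjoint of the linearization of $X$ with respect to $\langle\cdot,\cdot\rangle$.

**Lemma 4.** *If $u$ is any smooth solution of $u_t=X[u]$, then $g=G[u]$ satisfies $g_t+X'[u]^*g=0$.*

*Proof.* By Section 1.4, $G$ is in every case a linear combination of the gradients of the zero-background conserved quantities. Hence $\langle G[v],X[v]\rangle=0$ for all $v\in C_c^\infty(\mathbb R)$. Differentiate this identity in $v$. Since the Hessian $G'[v]$ is symmetric, we obtain
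$$G'[v]X[v]+X'[v]^*G[v]=0 .$$
This identity is local, so it holds for every smooth $v$. Take $v=u(t)$. ∎

For (2), the lemma reads
$$ig_t+g_{xx}+2|u|^2g-u^2\bar g=0. \tag{12}$$
For (1), it says that $g_t+g_{xxx}$ is a linear expression in $g,\bar g,g_x,\bar g_x$ whose coefficients are quadratic forms in $u,\bar u,u_x,\bar u_x$.

**The common argument.** Let $B$ be $B_{SS}$, $B_{SY}$ or $B_{KM}$, and let $g=G[B]$. The denominator of $B$ never vanishes, so $g$ is real analytic. As shown below, near $x=-\infty$ the breather is a convergent power series in finitely many decaying exponentials, locally uniformly in $t$ (after removing the factor $e^{it}$ from $B_{KM}$). The same is then true of $g$, and the series may be differentiated term by term.

Suppose $g\not\equiv0$. Group its terms by their rate of decay in $x$, and call the most slowly decaying nonzero group the *leading part*. In the equation of Lemma 4, replacing $B$ by its background ($0$ or $e^{it}$) changes only terms that decay faster than the leading part. So *the leading part solves the linear equation of the background*. We show in each case that this is impossible.

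**Sasa–Satsuma.** By symmetry take $x_1=x_2=0$. Since $\beta\gamma+i\alpha\delta=-\kappa^3$,
$$B_{SS}=\frac{2\beta\,\xi\,(|\xi|^2+\eta)}{|\xi|^4+2|\xi|^2+|\eta|^2},\qquad\xi=e^{\kappa x-\kappa^3t}.$$
Because $G$ commutes with phase rotations, $g=\sum_{j\ge0}g_j\,\xi|\xi|^{2j}$ with constants $g_j$. The coefficient $g_0$ is a multiple of $\kappa^4-m\kappa^2+n$, which vanishes since $m=\kappa^2+\bar\kappa^2$ and $n=\kappa^2\bar\kappa^2$.

The leading part is thus a nonzero multiple of $\xi|\xi|^{2j}$ with $j\ge1$. It solves $g_t+g_{xxx}=0$ only if
$$(\kappa+2j\beta)^3=\kappa^3+2j\operatorname{Re}(\kappa^3).$$
The imaginary parts give $3\alpha\beta^2(2j+1)^2=3\alpha\beta^2$, a contradiction.

**Satsuma–Yajima.** Let $\xi_j=e^{c_jx+ic_j^2t}$. Then
$$B_{SY}=\frac{2\sqrt2\,c_+c_-\big(c_1\xi_1(1+|\xi_2|^2)+c_2\xi_2(1+|\xi_1|^2)\big)}{c_-^2(1+|\xi_1\xi_2|^2)+c_+^2(|\xi_1|^2+|\xi_2|^2)+8c_1c_2\operatorname{Re}(\xi_1\bar\xi_2)} .$$
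So $g$ is a power series in $\xi_1,\bar\xi_1,\xi_2,\bar\xi_2$ with no constant term. Its linear terms vanish because $c_j^4-mc_j^2+n=0$.

Every remaining monomial has degree $d_j$ in $(\xi_j,\bar\xi_j)$, with $d_1+d_2\ge2$. It equals $e^{\mu x+i\omega t}$, where
$$\mu=d_1c_1+d_2c_2,\qquad|\omega|\le d_1c_1^2+d_2c_2^2<\mu^2 .$$
The background equation $ig_t+g_{xx}=0$ requires $\omega=\mu^2$ for each frequency $\omega$ in the leading part, a contradiction.

**Kuznetsov–Ma.** Let $\xi=e^{\beta x+i\Omega t}$. Then $B_{KM}=e^{it}(1+z)$ with
$$z=-\frac{2\sqrt2\beta\,(\beta^2\operatorname{Re}\xi+i\Omega\operatorname{Im}\xi)}{\Omega(1+|\xi|^2)-2\sqrt2\beta\operatorname{Re}\xi}.$$
So $h=e^{-it}g=G[1+z]$ is a power series in $\xi,\bar\xi$. We have $G[1]=0$, and the part of $G[1+z]$ that is linear in $z,\bar z$ is
$$(\partial_x^2-\beta^2)(z_{xx}+z+\bar z).$$
This annihilates the terms of degree one. Hence $h$ contains only monomials $e^{d\beta x+ij\Omega t}$ with $d\ge2$ and $|j|\le d$.

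By (12) with $u=e^{it}$, the background equation is $ih_t+h_{xx}+h-\bar h=0$. Separating real and imaginary parts shows that it implies $h_{tt}+h_{xxxx}+2h_{xx}=0$. Each monomial in the leading part must therefore satisfy
$$j^2\Omega^2=d^2\beta^2(d^2\beta^2+2).$$
For $d\ge2$ the right side exceeds $d^2\Omega^2$, a contradiction.

**Peregrine.** Let $\beta\to0$ in $B_{KM}$. Locally uniformly, with all derivatives,
$$\beta^{-3}\sqrt2\beta\,(\beta^2\cos\Omega t+i\Omega\sin\Omega t)\to\sqrt2\,(1+2it),$$
$$\beta^{-3}\big(\Omega\cosh\beta x-\sqrt2\beta\cos\Omega t\big)\to\tfrac{\sqrt2}4(1+4t^2+2x^2).$$
Thus $B_{KM}\to B_P$ in $C^\infty_{\rm loc}$, while $m=\beta^2\to0$. Passing to the limit in $G[B_{KM}]=0$ gives $G[B_P]=0$.

In all four cases, $\mathcal H'[B]z=2\langle G[B],z\rangle=0$ for $z\in C_c^\infty$, and hence for all $z\in H^2$ by density. ∎

**Remark (not used above).** The Sasa–Satsuma argument applies to any analytic solution of (1) that is a power series in $\xi,\bar\xi$ without constant term. Indeed, suppose $\xi^j\bar\xi^l$ solves $g_t+g_{xxx}=0$, and put $d=j+l\ge1$ and $r=j-l$. Then
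$$(d^2-1)\beta^2=3(r^2-1)\alpha^2,\qquad r\big[3(d^2-1)\beta^2-(r^2-1)\alpha^2\big]=0,$$
which forces $d=1$.

The four-parameter family of $(1,0)$-solitons in [LS] has this form, with an arbitrary nonzero linear part $A_1\xi+A_2\bar\xi$. All its members are therefore critical points of the same $\mathcal H$. Differentiating in $(A_1,A_2)\in\mathbb C^2$ gives four real null directions of the Hessian at $B_{SS}$. Lemma 6.2 of the arXiv version of [AFM] asserts that there are only two. Its proof counts two decaying solutions of the limiting equation, whereas over $\mathbb R$ there are four. Theorem A shows that the stability statement of [AFM] is nevertheless correct.

## References

[AFM] M. A. Alejo, L. Fanelli, C. Muñoz, *Stability and instability of breathers in the U(1) Sasa–Satsuma and nonlinear Schrödinger models*, Nonlinearity 34 (2021), 3429–3484; arXiv:1901.10381. Numbering refers to the arXiv text.

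[AM] M. A. Alejo, C. Muñoz, *Nonlinear stability of mKdV breathers*, Comm. Math. Phys. 324 (2013), 233–262.

[Bo] E. B. Bogomolny, *The stability of classical solutions*, Sov. J. Nucl. Phys. 24 (1976), 449–454.

[GKN] S. Ghosh, A. Kundu, S. Nandy, *Soliton solutions, Liouville integrability and gauge equivalence of Sasa Satsuma equation*, J. Math. Phys. 40 (1999); arXiv:solv-int/9904018.

[GL] P. Gérard, E. Lenzmann, *The Calogero–Moser derivative nonlinear Schrödinger equation*, Comm. Pure Appl. Math. 77 (2024).

[KPS] J. Kim, Q-H. Park, H. J. Shin, *Conservation laws in higher-order nonlinear Schrödinger equations*, Phys. Rev. E 58 (1998); arXiv:solv-int/9904008.

[Ku] E. A. Kuznetsov, *Solitons in a parametrically unstable plasma*, Sov. Phys. Dokl. 22 (1977), 507–508.

[La] C. Laurey, *The Cauchy problem for a third order nonlinear Schrödinger equation*, Nonlinear Anal. 29 (1997), 121–158.

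[Lax] P. D. Lax, *Integrals of nonlinear equations of evolution and solitary waves*, Comm. Pure Appl. Math. 21 (1968), 467–490.

[Lo] I. Loris, *On reduced CKP equations*, Inverse Problems 15 (1999), 1099–1109.

[LS] L. Ling, H. Su, *Nonlinear stability of vector multi-solitons in coupled NLS and modified KdV equations*, arXiv:2510.12129.

[LTHC] C. Li, K. Tian, J. He, Y. Cheng, *The recursion operator for a constrained CKP hierarchy*, arXiv:1004.0478.

[Ma] Y.-C. Ma, *The perturbed plane-wave solutions of the cubic Schrödinger equation*, Stud. Appl. Math. 60 (1979), 43–58.

[Mu] C. Muñoz, *Instability in nonlinear Schrödinger breathers*, arXiv:1608.08169.

[Pe] D. H. Peregrine, *Water waves, nonlinear Schrödinger equations and their solutions*, J. Austral. Math. Soc. Ser. B 25 (1983), 16–43.

[PY] D. E. Pelinovsky, J. Yang, *Stability analysis of embedded solitons in the generalized third-order nonlinear Schrödinger equation*, Chaos 15 (2005), 037115.

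[SS] N. Sasa, J. Satsuma, *New-type of soliton solutions for a higher-order nonlinear Schrödinger equation*, J. Phys. Soc. Japan 60 (1991), 409–417.

[SY] J. Satsuma, N. Yajima, *Initial value problems of one-dimensional self-modulation of nonlinear waves in dispersive media*, Prog. Theor. Phys. Suppl. 55 (1974), 284–306.

[ZS] V. E. Zakharov, A. B. Shabat, *Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media*, Sov. Phys. JETP 34 (1972), 62–69.
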